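\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Intersection $K$-theory via admissible classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\grK}{\mathrm{gr}^\cdot K_\cdot}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pH}{{}^pH}
\newcommand{\pHH}{{}^p\mathcal{H}}
\newcommand{\ptau}{{}^p\tau}

\begin{document}

\begin{abstract}
P\u adurariu attached two perverse filtrations on $\grK(X)$ to a proper map $X\to S$ from a smooth complex variety, and used them to define intersection $K$-theory. We show that the two main theorems of that paper are false as stated. Neither filtration is compatible with the cycle map, and the cycle map descends to neither version of intersection $K$-theory.

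We repair the definition by imposing the restriction conditions on the source of a correspondence instead of its target. For the resulting filtration both theorems hold without further hypotheses, and their proofs are short.
\end{abstract}

\maketitle

\section{Introduction}

The intersection cohomology of a complex variety $S$ can be recovered from any resolution $X\to S$ and the perverse filtration on $H^\cdot(X)$. P\u adurariu \cite{P} proposed to define intersection $K$-theory in the same way, from a perverse filtration on $\grK(X)$, the associated graded of $K$-theory for the codimension filtration. In this paper we correct and simplify that construction.

\subsection{Perverse filtrations and the cycle map}

Let $f:X\to S$ be proper with $X$ smooth. The filtrations $\bP^{\leq i}\subset P^{\leq i}$ of \cite{P} are defined in two steps. One applies correspondences to arbitrary classes on varieties $T$ that are generically finite over their image in $S$. One then keeps the resulting classes that restrict well to the preimages of subvarieties of $S$.

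There are two main assertions in loc.\ cit. The first, \cite[Theorem 1.1]{P}, is that the cycle map $\cc:\gr^\cdot K_0(X)_\QQ\to H^\cdot(X)$ sends both filtrations into the perverse filtration $\pH^{\leq i}(X)$. The second, \cite[Theorem 1.2]{P}, concerns quotients $\gr^\cdot IK_\cdot(S)$ of $P^{\leq 0}$ and $\gr^\cdot\mathbf{I}K_\cdot(S)$ of $\bP^{\leq 0}$ for a resolution $f$. It says that they are independent of $f$ and that $\cc$ induces maps from them to $IH^\cdot(S)$. These theorems cannot be proved at full strength, because both statements about cycle maps fail.

\begin{thm}\label{false}
(a) There are a map $f:X\to S$ from a smooth projective toric sixfold onto the projective cone over $\PP^2\times\PP^2$ and a class $\alpha\in\bP^{\leq 0}\gr^4K_0(X)$ such that $\cc(\alpha)\notin\pH^{\leq 0}(X)$.

(b) There are a semismall resolution $g:Y\to S'$ and a class in $\bP^{\leq 0}\gr^5K_0(Y)$ which is zero in $\gr^5IK_0(S')$ and in $\gr^5\mathbf{I}K_0(S')$, but whose cycle class has non-zero image in $IH^{10}(S')$.
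\end{thm}

\subsection{The corrected filtration}

The difficulty is that a class on $T$ may have positive perverse degree, and restriction need not detect this once a correspondence has been applied. We therefore reverse the two steps. We first single out the \emph{admissible} classes on $T$ by restriction conditions, and apply correspondences only to those. This defines a filtration $Q^{\leq i}$ by induction on $\dim f(X)$, see Subsection \ref{defQ}.

\begin{thm}\label{cycle}
Let $f:X\to S$ be proper with $X$ smooth. The filtration $Q^{\leq\cdot}$ is functorial for pullback and pushforward, it satisfies $Q^{\leq i}\subset\bP^{\leq i}\subset P^{\leq i}$, and
\[\cc\left(Q^{\leq i}\gr^\cdot K_0(X)_\QQ\right)\subset\pH^{\leq i}(X).\]
\end{thm}

Let $f$ be surjective and generically finite, and let $L$ be the local system $f_*\mathbb{Z}$ on a dense open subset of $S$. Following the pattern of \cite{P}, we define a quotient $\gr^\cdot IK^Q_\cdot(S,L)$ of $Q^{\leq 0}\grK(X)$.

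\begin{thm}\label{well}
The group $\gr^\cdot IK^Q_\cdot(S,L)$ depends only on $S$ and $L$. In particular, $\gr^\cdot IK^Q_\cdot(S):=\gr^\cdot IK^Q_\cdot(S,\mathbb{Z})$ is independent of the resolution. The cycle map of $X$ induces a map
\[\cc:\gr^jIK^Q_0(S,L)_\QQ\to IH^{2j}(S,L\otimes\QQ),\]
which is also independent of $X$.
\end{thm}

The independence holds integrally and for all higher $K$-groups. Both it and functoriality follow from one base change formula, Proposition \ref{base}. This takes the place of the derived schemes, the excess intersection computation, the factorization of birational maps, and the analysis of blow-ups in \cite{P}.

\subsection{Comparison with the original filtrations}

The filtration $Q^{\leq\cdot}$ is still large enough for computations. Let $r=\dim X\times_SX-\dim X$ and let $X$ be quasi-projective. Then $Q^{\leq -r-1}=0$ and $Q^{\leq r}\gr^\cdot K_0(X)_\QQ=\gr^\cdot K_0(X)_\QQ$. If $X$ is a small resolution of $S$, then $\gr^\cdot IK^Q_0(S)_\QQ=\gr^\cdot K_0(X)_\QQ$.

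For the original filtrations we prove two partial results. Proposition \ref{shift} shows that \cite[Theorem 1.1]{P} is true when $\dim S\leq 3$, and true up to a shift by $\dim S-3$ otherwise. Proposition \ref{indP} gives independence of the resolution for a close variant of $\gr^\cdot IK_\cdot(S)$ with rational coefficients. We do not decide whether the groups of \cite{P}, exactly as defined there, are independent of the resolution.

\subsection{Related work}

The correspondences we use, the idea of restriction conditions, and the form of the quotient are due to P\u adurariu \cite{P}. Corti--Hanamura developed the calculus of correspondences over a base \cite{CH1}, of which Proposition \ref{base} is a $K$-theoretic instance, and defined intersection Chow groups \cite{CH2}. Proposition \ref{restr} is a form of their \cite[Proposition 1.5]{CH2}, which is also the cohomological input of \cite{P}. We prove it by Deligne's weight argument \cite[Section 8.2]{D}. Closures of generic correspondences were used for semismall maps by de Cataldo--Migliorini \cite{dCM}, and lowering $r$ by hyperplane sections is a device from \cite{dCM2}.

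\subsection{Outline of the paper}
Section \ref{2} contains the two tools, base change and restriction. We prove Theorem \ref{cycle} in Section \ref{3} and Theorem \ref{well} in Section \ref{4}. Section \ref{5} treats the original filtrations and proves Theorem \ref{false}.

\section{Preliminary material}\label{2}

\subsection{Notations and conventions}

Varieties are complex, separated, reduced and irreducible, and cohomology has rational coefficients. Fix a variety $S$. An \emph{$S$-manifold} is a smooth variety $X$ with a proper map $f:X\to S$. Put $d_X:=\dim f(X)$, and call $X$ \emph{generically finite} if $d_X=\dim X$. Maps of $S$-manifolds are over $S$, hence proper. For such a map $h:Y\to X$, put
\[c(h):=\dim X-\dim Y.\]

\subsection{Correspondences in $K$-theory}\label{corr}

Let $F^\cdot$ and $F_\cdot$ be the filtrations by codimension and by dimension of support. On smooth varieties, $F^\cdot$ is multiplicative and preserved by pullback, and $F_\cdot$ is preserved by proper pushforward \cite[Section 5]{G}. We have $\gr^\cdot K_0(X)_\QQ=CH^\cdot(X)_\QQ$, and $\cc$ commutes with pullback and pushforward.

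A \emph{span of dimension $e$} is a diagram of $S$-manifolds
\begin{equation}\label{span}
T\xleftarrow{q}\Gamma\xrightarrow{p}X,\qquad \dim\Gamma=e.
\end{equation}
The operator $p_*q^*$ sends $F^j$ to $F^{j+\dim X-e}$. It is the integral transform with kernel $(q,p)_*[\OO_\Gamma]\in F_eG_0(T\times_SX)$. By d\'evissage and induction on $e$, this group is generated by the kernels of resolutions of subvarieties of dimension at most $e$. Hence the map $p_*q^*:\grK(T)\to\grK(X)$ depends only on the class of the kernel in $\gr_eG_0(T\times_SX)$, and every such class is an integer combination of spans of dimension $e$.

In particular, $p_*q^*=0$ on $\grK(T)$ unless $(q,p)$ is generically finite onto its image. Also, $h_*h^*=\deg h$ for $h$ surjective and generically finite.

\begin{prop}\label{base}
Let $p:\Gamma\to X$ and $h:Y\to X$ be maps of $S$-manifolds. There are integers $n_k$ and spans $\Gamma\xleftarrow{a_k}Z_k\xrightarrow{b_k}Y$ of dimension $\dim\Gamma-c(h)$ such that
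\[h^*p_*=\sum_k n_k\,b_{k*}a_k^*\quad\text{on }\grK(\Gamma).\]
Over an open subset of $S$ above which $\Gamma$, $X$, $Y$ are \'etale, the cycle $\sum n_k[Z_k]$ is $[\Gamma\times_XY]$.
\end{prop}

\begin{proof}
Put $Z=\Gamma\times_XY$, $n=\dim X$, and $e=\dim\Gamma-c(h)$. The operator $h^*p_*$ has kernel $\theta=(p\times h)^*[\OO_\Delta]\in G_0(Z)$. In the \'etale case this is $[\OO_Z]$. It thus suffices to show that $\theta\in F_eG_0(Z)$.

Let $N$ be the pullback to $Z$ of the tangent bundle of $X$. By deformation to the normal cone, the isomorphism $G_0(Z)\cong G_0(N)$ takes $\theta$ to the class of the normal cone of $Z$ in $\Gamma\times Y$, which has dimension $e+n$. This isomorphism maps $F_e$ onto $F_{e+n}$, because $CH_k(Z)\to CH_{k+n}(N)$ is surjective for all $k$ \cite[Proposition 1.9]{F}.
\end{proof}

\subsection{The perverse filtration in cohomology}\label{percoh}

For an $S$-manifold $X$, let $\F_X:=Rf_*\QQ_X[\dim X]$. By the decomposition theorem \cite{BBD}, $\F_X\cong\bigoplus_k\pHH^k(\F_X)[-k]$ and each $\pHH^k(\F_X)$ is semisimple. Thus the groups $\pH^{\leq k}(X):=H^\cdot(S,\ptau^{\leq k}\F_X)$ filter $H^\cdot(X)$, with graded pieces $H^\cdot(S,\pHH^k(\F_X))$.

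For $h:Y\to X$ with $c=c(h)$, pullback and pushforward come from morphisms $\F_X\to\F_Y[c]$ and $\F_Y\to\F_X[c]$. Therefore
\begin{equation}\label{funH}
h^*\,\pH^{\leq i}(X)\subset\pH^{\leq i+c}(Y),\qquad h_*\,\pH^{\leq i}(Y)\subset\pH^{\leq i+c}(X).
\end{equation}

Let $Z\subset S$ be closed. Let $u_a:W_a\to X$ be resolutions of the irreducible components of $f^{-1}(Z)$, and put $c_a=c(u_a)$. Let $N^k\subset\pHH^k(\F_X)$ be the sum of the simple summands supported in $Z$.

\begin{prop}\label{restr}
Pullback gives a split injection $N^k\to\bigoplus_a\pHH^{k+c_a}(\F_{W_a})$. Dually, pushforward gives a split surjection $\bigoplus_a\pHH^{k-c_a}(\F_{W_a})\to N^k$.
\end{prop}

\begin{proof}
We use the following facts on mixed Hodge modules \cite[Section 4]{S}. A complex has weights $\leq w$ if all its stalks do. Proper pushforward preserves this condition and preserves purity. Pure modules decompose according to strict support.

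Put $n=\dim X$, $D=f^{-1}(Z)$, and $u:W=\bigsqcup W_a\to D$. Form the triangle
\[C\to\QQ_D\to Ru_*\QQ_W\xrightarrow{[1]}.\]
The fibers of $u$ are non-empty and complete, so $H^m(C_y)=\widetilde{H}^{m-1}(u^{-1}(y))$ has weights $\leq m-1$ \cite[Section 8.2]{D}. Hence $C$ and $Rf_*C$ have weights $\leq -1$. It follows that the kernel of
\[\pHH^k(\F_X|_Z)\to\bigoplus_a\pHH^{k+c_a}(\F_{W_a})\]
has weights $<k+n$. Now $N^k[-k]$ is a summand of $\F_X$ supported in $Z$, so $N^k$ injects into $\pHH^k(\F_X|_Z)$. It is pure of weight $k+n$, so it meets the kernel trivially. The injection splits by semisimplicity. The second statement follows by Verdier duality.
\end{proof}

Taking cohomology gives:

\begin{cor}\label{drop}
Let $\beta\in\pH^{\leq k}(X)$ have image in the summand $H^\cdot(S,N^k)$ of the $k$th graded piece. If $u_a^*\beta\in\pH^{\leq k-1+c_a}(W_a)$ for all $a$, then $\beta\in\pH^{\leq k-1}(X)$.
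\end{cor}

\section{The perverse filtration in $K$-theory}\label{3}

\subsection{The filtrations $P^{\leq\cdot}$ and $\bP^{\leq\cdot}$}\label{defP}

We restate the definitions of \cite[Section 3]{P} in terms of spans. When $T$ is generically finite, the \emph{level} of the span \eqref{span} is
\[\ell:=\dim X+\dim T-2\dim\Gamma=c(p)+c(q).\]
With $s=\dim X-\dim\Gamma$, the bound $\lfloor(i+\dim X-\dim T)/2\rfloor\geq s$ of loc.\ cit.\ says that $\ell\leq i$.

The group $P'^{\leq i}(X/S)\subset\grK(X)$ is generated by the classes $p_*q^*t$, for spans of level $\leq i$ and arbitrary $t\in\grK(T)$. Its subgroup $P^{\leq i}(X)$ consists of the classes $x$ such that
\begin{equation}\label{R}
\tau^*x\in P'^{\leq i+c(\tau)}(W/V)
\end{equation}
whenever $V\subsetneq S$ is a subvariety and $\tau:W\to X$ resolves an irreducible component of $f^{-1}(V)$. By Proposition \ref{base}, $h^*$ and $h_*$ both send $P'^{\leq i}$ to $P'^{\leq i+c(h)}$. In particular, the choice of $W$ does not matter.

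The subgroup $\bP^{\leq i}(X)\subset P^{\leq i}(X)$ is defined by the same condition \eqref{R}, but its generators come only from quasi-smooth schemes $\Gamma$ that surject onto $T$ and embed in a variety smooth over $X$. We only need to know that a span with $q$ surjective is allowed. This is seen by embedding $\Gamma$ in $\Gamma\times X$.

\subsection{Definition of the filtration $Q^{\leq\cdot}$}\label{defQ}

We define two notions together.
\begin{itemize}
\item A homogeneous class $t\in\grK(T)$ on a generically finite $T$ is \emph{admissible} if $u^*t\in Q^{\leq c(u)}(W)$ for every non-surjective map of $S$-manifolds $u:W\to T$.
\item The group $Q^{\leq i}(X)=Q^{\leq i}\grK(X)$ is generated by the classes $p_*q^*t$, for spans \eqref{span} of level $\leq i$ with $q$ surjective and $t$ admissible.
\end{itemize}
Here $d_W<\dim T=d_\Gamma\leq d_X$, so this is a definition by induction on $d_X$. When $T$ is a point, every class is admissible.

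\subsection{Functoriality of the filtration $Q^{\leq\cdot}$}

\begin{prop}\label{fun}
Let $h:Y\to X$ be a map of $S$-manifolds and let $c=c(h)$. Then
\[h_*Q^{\leq i}(Y)\subset Q^{\leq i+c}(X),\qquad h^*Q^{\leq i}(X)\subset Q^{\leq i+c}(Y).\]
\end{prop}

\begin{proof}
Composing a span with $h$ adds $c$ to its level. This proves the first inclusion.

If $t$ is admissible, then $u^*t\in Q^{\leq c(u)}(W)$ for \emph{every} $u:W\to T$. Indeed, for $u$ surjective we can use the span $T\leftarrow W=W$. Now let $p_*q^*t$ be a generator of $Q^{\leq i}(X)$. By Proposition \ref{base},
\[h^*p_*q^*t=\sum_k n_k\,b_{k*}(qa_k)^*t.\]
Since $c(b_k)+c(qa_k)=c(p)+c(q)+c\leq i+c$, each term lies in $Q^{\leq i+c}(Y)$.
\end{proof}

\subsection{Compatibility with the perverse filtration in cohomology}

\begin{proof}[Proof of Theorem \ref{cycle}]
Functoriality is Proposition \ref{fun}. If $W$ lies over $V\subset S$, then so do all the spans defining $Q^{\leq\cdot}(W)$, because $q$ is surjective. Thus $Q^{\leq j}(W)\subset P'^{\leq j}(W/V)$. By Proposition \ref{fun}, classes in $Q^{\leq i}(X)$ satisfy \eqref{R}, and so $Q^{\leq i}(X)\subset\bP^{\leq i}(X)$.

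For the cycle map we use induction on $d_X$. By \eqref{funH}, it is enough to show that $\cc(t)\in\pH^{\leq 0}(T)$ when $t\in\gr^\cdot K_0(T)$ is admissible and $\dim T\leq d_X$.

Choose a proper closed subset $Z$ of the image of $T$ outside which $T\to S$ is finite. For $k>0$, the sheaf $\pHH^k(\F_T)$ is supported in $Z$. Let $u_a:W_a\to T$ resolve the components of the preimage of $Z$. Admissibility and the induction hypothesis give $u_a^*\cc(t)\in\pH^{\leq c_a}(W_a)$. By Corollary \ref{drop}, if $\cc(t)\in\pH^{\leq k}(T)$ with $k>0$, then $\cc(t)\in\pH^{\leq k-1}(T)$. Hence $\cc(t)\in\pH^{\leq 0}(T)$.
\end{proof}

\subsection{Properties of the filtration $Q^{\leq\cdot}$}

The next result is a counterpart of \cite[Theorem 3.11]{P}. It is not used in the proofs of the three theorems.

\begin{prop}\label{size}
Let $X$ be an $S$-manifold and let $r=\dim X\times_SX-\dim X$.

(a) We have $Q^{\leq -r-1}(X)=0$.

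(b) The class $1$ lies in $Q^{\leq d_X-\dim X}(X)$. If $S$ is smooth, so does every class pulled back from $S$.

(c) If $X$ is quasi-projective, then $Q^{\leq r}\gr^\cdot K_0(X)_\QQ=\gr^\cdot K_0(X)_\QQ$.
\end{prop}

\begin{proof}
(a) Consider a non-zero generator $p_*q^*t$ of level $\ell$, and let $V$ be the image of $T$ in $S$. The map $\Gamma\to T\times_SX$ is generically finite onto its image and $q$ is surjective. So the fibers of $f$ over $V$ have dimension at least $\dim\Gamma-\dim T$, and
\begin{equation}\label{fiber}
\dim f^{-1}(V)\times_Vf^{-1}(V)\geq 2\dim\Gamma-\dim T=\dim X-\ell.
\end{equation}
Thus $\ell\geq -r$.

(b) By induction on $d_X$, the corresponding class on a resolution $T$ of $f(X)$ is admissible. Apply to it a span with $p$ birational that resolves $X\dashrightarrow T$.

(c) For $Z\subset X$ closed, put $e(Z)=\dim Z\times_SZ$. Let $x$ be a product of very ample divisor classes. We claim that
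\[u^*x\in Q^{\leq e(Z)-\dim W}(W)\quad\text{for every }u:W\to X\text{ with image }Z.\]
The empty product is covered by (b). In general, use induction on $\dim Z$. A birational modification of $W$ maps to a resolution of $Z$, so by Proposition \ref{fun} we may assume that $W\to Z$ is birational.

If $e(Z)=\dim Z$, then $W$ is generically finite and $u^*x$ is admissible by the induction hypothesis, which proves the claim. If $e(Z)>\dim Z$, write $x=[H]x'$ with $H$ a general hyperplane section. Two distinct points impose independent conditions on $H$, so
\[e(Z\cap H)\leq\max\left(e(Z)-2,\dim Z-1\right)=e(Z)-2.\]
Apply the induction hypothesis to $x'$ on the components of the smooth divisor $u^{-1}(H)$, and push forward to $W$. The claim follows.

Taking $W=X$, all products of divisor classes lie in $Q^{\leq r}(X)$. The space $CH^\cdot(X)_\QQ$ is spanned by products of Segre classes of vector bundles. Each of these is the pushforward of a product of divisor classes from a fiber product $X'\to X$ of projective bundles. If $m=\dim X'-\dim X$, that product lies in $Q^{\leq r+m}(X')$, so its pushforward lies in $Q^{\leq r}(X)$.
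\end{proof}

If $\dim S\leq 2$, every generically finite $T$ is quasi-projective and has $r=0$. In this case (c) shows that $Q^{\leq\cdot}$, $\bP^{\leq\cdot}$ and $P^{\leq\cdot}$ agree on $\gr^\cdot K_0(X)_\QQ$.

\section{Intersection $K$-theory}\label{4}

\subsection{Definition of intersection $K$-theory}\label{defIK}

Let $n=\dim S$. A \emph{model} is a generically finite $S$-manifold $X$ of dimension $n$. It determines a local system $L_X=f_*\mathbb{Z}$ on any smooth dense open $U\subset S$ over which $f$ is \'etale. We shrink $U$ freely. Define
\[\widetilde{Q}(X):=\sum_u u_*Q^{\leq -c(u)}(W),\qquad \gr^\cdot IK^Q_\cdot(S,L_X):=Q^{\leq 0}(X)\big/\widetilde{Q}(X),\]
where $u:W\to X$ runs over the non-surjective maps, that is, those with $d_W<n$.

In \cite{P} the denominator is also intersected with $\ker f_*$. This would change nothing here. Indeed, let $R(X)\supset\widetilde{Q}(X)$ be generated by all classes $p_*q^*t$, for spans of level $\leq 0$ with $d_\Gamma<n$ and arbitrary $t$. For such a span,
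\[\dim q(\Gamma)\leq\min(\dim T,n-1)<\tfrac12(n+\dim T)\leq\dim\Gamma.\]
Thus $q_*q^*t=0$, and so $R(X)\subset\ker f_*$.

\begin{prop}\label{ind}
Let $X$ and $X'$ be models. A morphism $\phi:L_X\to L_{X'}$ induces a map $Q^{\leq 0}(X)/\widetilde{Q}(X)\to Q^{\leq 0}(X')/\widetilde{Q}(X')$, compatibly with identities and composition.
\end{prop}

\begin{proof}
Let $X\xleftarrow{a}Z\xrightarrow{b}X'$ be a span of dimension $n$. The operator $b_*a^*$ has three properties.
\begin{enumerate}
\item[(i)] It sends $Q^{\leq 0}(X)$ to $Q^{\leq 0}(X')$, by Proposition \ref{fun}.
\item[(ii)] It sends $\widetilde{Q}(X)$ to $\widetilde{Q}(X')$. Indeed, for $u:W\to X$, Proposition \ref{base} gives $b_*a^*u_*=\sum n_k(bb_k)_*a_k^*$, where $\dim Z_k=\dim W$ and $d_{Z_k}\leq d_W$.
\item[(iii)] If $d_Z<n$, it sends $Q^{\leq 0}(X)$ to $\widetilde{Q}(X')$, by the definition of $\widetilde{Q}(X')$.
\end{enumerate}
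Thus a kernel in $\gr_nG_0(X\times_SX')$ acts on the quotients, and its action depends only on its restriction over $U$. That restriction is an integer combination of the connected components of $X_U\times_UX'_U$, and taking closures shows that every combination occurs. Such a combination is a monodromy invariant integer matrix indexed by the fibers of $X$ and $X'$, which is the same as a morphism $L_X\to L_{X'}$. By the last assertion of Proposition \ref{base}, composing operators corresponds to multiplying matrices.
\end{proof}

\subsection{Cycle map for intersection $K$-theory}

\begin{proof}[Proof of Theorem \ref{well}]
Independence of the model follows from Proposition \ref{ind}. For two resolutions, the identity of $\mathbb{Z}$ gives a canonical isomorphism.

Write $IC=IC_S(L_X\otimes\QQ)$. It has no non-zero subobject supported outside $U$. Hence
\begin{equation}\label{rigid}
\text{a morphism }M\to IC\text{ with }M\in{}^pD^{\leq 0}\text{ is determined by its restriction to }U.
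\end{equation}
Let $\varepsilon_X:\ptau^{\leq 0}\F_X\to\pHH^0(\F_X)\to IC$ be the projection onto the summand of full support. By Theorem \ref{cycle}, we obtain a map
\[\varepsilon_X\circ\cc:Q^{\leq 0}\gr^jK_0(X)_\QQ\to IH^{2j}(S,L_X\otimes\QQ).\]
Let $u:W\to X$ be non-surjective and let $c=c(u)$. By \eqref{rigid}, the composite $\ptau^{\leq 0}(\F_W[-c])\to\ptau^{\leq 0}\F_X\to IC$ is zero. Theorem \ref{cycle} for $W$ then shows that $\varepsilon_X\circ\cc$ kills $\widetilde{Q}(X)$.

Finally, the spans attached to $\phi:L_X\to L_{X'}$ give a morphism $\Phi:\F_X\to\F_{X'}$ that restricts to $\phi\otimes\QQ$ over $U$. By \eqref{rigid}, $\varepsilon_{X'}\circ\ptau^{\leq 0}\Phi=IC(\phi)\circ\varepsilon_X$. So the cycle map is independent of the model.
\end{proof}

\subsection{Computations of intersection $K$-theory}

Let $f:X\to S$ be a small resolution. A non-zero generator of $\widetilde{Q}(X)$ would give \eqref{fiber} with $V\subsetneq S$ and $\ell\leq 0$, which contradicts smallness. Hence $\widetilde{Q}(X)=0$. Proposition \ref{size} now gives
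\begin{align*}
\gr^\cdot IK^Q_\cdot(S)&=\grK(S)&&\text{if $S$ is smooth,}\\
\gr^\cdot IK^Q_0(S)_\QQ&=\gr^\cdot K_0(X)_\QQ&&\text{if $X$ is a quasi-projective small resolution.}
\end{align*}

\section{The original filtrations}\label{5}

\subsection{A counterexample for the perverse filtration}\label{ex}

We begin with a case in which the restriction conditions hold automatically.

\begin{prop}\label{auto}
Let $f:X\to S$ be surjective with $X$ smooth and projective. Assume that one fiber has dimension $3$ and that all others have dimension at most $1$. If $x\in\gr^jK_0(X)$ is a multiple of a divisor class and $j\geq 4$, then $x$ satisfies \eqref{R} for $i=0$.
\end{prop}

\begin{proof}
Let $\tau:W\to X$ be as in \eqref{R}, with $W$ projective. Note that $c(\tau)\geq 1$. If $\dim W\leq 3$, then $\tau^*x=0$.

Otherwise $d_W\geq\dim W-1$, so a general very ample divisor $\iota:H\hookrightarrow W$ is smooth, connected, and generically finite. Every divisor class on $W$ is a difference of two such divisors. Hence $\tau^*x$ is a sum of classes of the form $\iota_*t$. The span $H=H\to W$ has level $1$, so $\tau^*x\in P'^{\leq 1}(W/V)$.
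\end{proof}

\begin{proof}[Proof of Theorem \ref{false}(a)]
\emph{The map.} Write points of $\PP^3$ as $[x_0:x]$ with $x\in\C^3$. Let $o=[1:0]$ and $H_\infty=\{x_0=0\}$. Consider
\[\PP^3\times\PP^3\dashrightarrow S\subset\PP^9,\qquad([x_0:x],[y_0:y])\mapsto[x_0y_0:x\otimes y],\]
where $S$ is the five-dimensional cone over $\PP^2\times\PP^2$, with vertex $v$. The base scheme is the disjoint union of the reduced planes $o\times H_\infty$ and $H_\infty\times o$. Blowing it up gives a smooth projective toric sixfold $X$ and a surjection $f:X\to S$.

The fiber over $v$ consists of the strict transforms of $o\times\PP^3$ and $\PP^3\times o$. The fiber over $[\lambda:\xi\otimes\eta]\neq v$ is the strict transform of the curve
\[\left\{([x_0:s\xi],[y_0:s'\eta])\mid x_0y_0=\lambda ss'\right\}.\]
So $f$ satisfies the hypotheses of Proposition \ref{auto}.

Choose general lines $l,l'$ and general planes $\Pi,\Pi'$ through $o$. Let $A$ and $B$ be the strict transforms of $l\times l'$ and $\Pi\times\Pi'$. They meet only at $(o,o)$, and transversally there. Thus
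\begin{equation}\label{AB}
[A]\cdot[B]=1.
\end{equation}
Let $\alpha=[\OO_A]\in\gr^4K_0(X)$.

\smallskip
\emph{The class $\alpha$ lies in $\bP^{\leq 0}(X)$.} Let $T=\mathrm{Bl}_vS$, which is a $\PP^1$-bundle over $\PP^2\times\PP^2$, and let $t$ be the class of a fiber. Resolve $X\dashrightarrow T$ by a span $T\xleftarrow{q}\Gamma\xrightarrow{p}X$ with $\Gamma$ projective and $p$ birational. The map $q$ is surjective, and the level is $6+5-12=-1$. The map $\Gamma\to\PP^2\times\PP^2$ is generically $(x,y)\mapsto([x],[y])$, so its general fiber maps birationally onto a surface such as $A$. Hence $\alpha=p_*q^*t$.

In suitable coordinates $A$ is a torus orbit closure, so it is a transverse intersection of four toric divisors. By Proposition \ref{auto}, $\alpha\in\bP^{\leq 0}(X)$.

\smallskip
\emph{The class $[B]$ lies in $\pH^{\leq -1}(X)$.} Put $M=\ptau^{\geq 0}\F_X$ and $U=S\setminus v$. We must show that the image of $[B]\in H^4(X)=H^{-2}(S,\F_X)$ in $H^{-2}(S,M)$ is zero.

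Over $U$, the variety $B$ is the preimage of a product of two lines under $f^{-1}(U)\to U\to\PP^2\times\PP^2$. So its class there comes from $H^{-2}(U,\QQ_U[6])$. Since $\QQ_U[6]\in{}^pD^{\leq -1}$, the image of $[B]$ in $H^{-2}(U,M)$ is zero. For the inclusion $i_v$ of the vertex, $i_v^!M$ lies in degrees $\geq 0$. Hence $H^{-2}(S,M)\to H^{-2}(U,M)$ is injective, and the claim follows.

\smallskip
\emph{Conclusion.} The spaces $\pH^{\leq 0}(X)$ and $\pH^{\leq -1}(X)$ are orthogonal for the intersection pairing. Indeed, their pairing is induced by a morphism from $\ptau^{\leq 0}\F_X$ to the Verdier dual of $\ptau^{\leq -1}\F_X$. That dual lies in ${}^pD^{\geq 1}$, so the morphism is zero. By \eqref{AB}, $\cc(\alpha)=[A]\notin\pH^{\leq 0}(X)$.
\end{proof}

\textbf{Remark.} The proof of \cite[Proposition 3.14]{P} uses that classes in $P'^{\leq i}$ have no component of full support in perverse degrees $>i$. This is the step that fails. The complex $\F_T$ may have summands of positive perverse degree with smaller support, and a correspondence can map these non-trivially to summands of $\F_X$ with full support.

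\subsection{A counterexample for intersection $K$-theory}\label{ex2}

Let $g:Y\to S'$ be a resolution. In \cite[Subsection 4.1]{P}, the groups $\gr^\cdot IK_\cdot(S')$ and $\gr^\cdot\mathbf{I}K_\cdot(S')$ are
\[P^{\leq 0}(Y)\big/\big(\widetilde{P}^{\leq 0}\cap\ker g_*\big),\qquad \bP^{\leq 0}(Y)\big/\big(\widetilde{\bP}^{\leq 0}\cap\ker g_*\big).\]
The groups $\widetilde{P}^{\leq 0}\supset\widetilde{\bP}^{\leq 0}$ are generated by the classes that satisfy \eqref{R} for $i=0$ and come from allowed correspondences of level $\leq 0$ mapping into a single component of some $g^{-1}(V)$, with $V\subsetneq S'$.

\begin{proof}[Proof of Theorem \ref{false}(b)]
Keep the notation of Subsection \ref{ex}. Let $C$ be a projective cone over $X$, and let $Y$ be the blow-up of its vertex. Then $\rho:Y\to X$ is a $\PP^1$-bundle, and the exceptional divisor is a section $\iota:X\hookrightarrow Y$. Let $g:Y\to S'$ be the map onto the image of $Y$ in $S\times C$. It restricts to $f$ on $X=g^{-1}(S)$ and is an isomorphism elsewhere. Since $\dim X\times_SX=7=\dim Y$, it is a semismall resolution.

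Let $y=\iota_*\alpha=[\OO_X]\cdot\rho^*\alpha$. It comes from the span $T\leftarrow\Gamma\to Y$, which has level $0$, has $q$ surjective, and maps into $X$. By Proposition \ref{auto}, $y$ satisfies \eqref{R} for $i=0$. Thus $y\in\widetilde{\bP}^{\leq 0}$. Also $g_*y=0$, because $f$ maps the surface $A$ onto a line. So $y$ is zero in both quotients.

Write $\F_Y=IC_{S'}\oplus N^0$, with $N^0$ supported in $S$. By the second part of Proposition \ref{restr}, $H^\cdot(S',N^0)=\iota_*\,\pH^{\leq -1}(X)$. If $\cc(y)$ had zero image in $IH^{10}(S')$, then $\iota_*[A]=\iota_*\beta$ for some $\beta\in\pH^{\leq -1}(X)$. Applying $\rho_*$ would give $[A]=\beta$, contradicting part (a).
\end{proof}

\subsection{Partial results for the filtration $P^{\leq\cdot}$}

\begin{prop}\label{shift}
Let $X$ be an $S$-manifold and let $\delta=\max(0,\dim S-3)$. Then
\[\cc\left(P^{\leq i}\gr^\cdot K_0(X)_\QQ\right)\subset\pH^{\leq i+\delta}(X).\]
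\end{prop}

\begin{proof}
Put $d=\dim S$. For $T$ generically finite, $\F_T$ has perverse degrees at most $\dim T\times_ST-\dim T\leq\max(0,d-2)$. By \eqref{funH},
\begin{equation}\label{crude}
\cc\left(P'^{\leq i}(X/S)\right)\subset\pH^{\leq i+\max(0,d-2)}(X).
\end{equation}
This settles the case $d\leq 2$.

Let $d\geq 3$, $k=i+d-2$, and $x\in P^{\leq i}\gr^\cdot K_0(X)$. The image of $\cc(x)$ in the $k$th graded piece comes from finitely many sheaves $\pHH^{d-2}(\F_T)$. Since $d-2>0$, these are supported in a closed subset $Z\subsetneq S$. Applying \eqref{R} and \eqref{crude} over the components of $Z$ gives $u_a^*\cc(x)\in\pH^{\leq k-1+c_a}(W_a)$. Now use Corollary \ref{drop}.
\end{proof}

The last result concerns the variant of $\gr^\cdot IK_\cdot(S,L)$ in which the correspondences in the denominator need not map into a single irreducible component. Recall the group $R(X)\subset\ker f_*$ from Subsection \ref{defIK}.

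\begin{prop}\label{indP}
Use rational coefficients throughout Subsection \ref{defP}. For a model $X$, the group $P^{\leq 0}(X)\big/\big(P^{\leq 0}(X)\cap R(X)_\QQ\big)$ depends only on $S$ and $L_X$.
\end{prop}

\begin{proof}
We check the analogues of (i)--(iii) in the proof of Proposition \ref{ind}. The operator $b_*a^*$ sends $R(X)$ to $R(X')$ by Proposition \ref{base}. If $d_Z<n$, its whole image lies in $R(X')$ by definition. So only (i) remains.

Let $x\in P^{\leq 0}(X)$. We first show that \eqref{R} holds for every $u:W\to X$ with $W$ lying over $V\subsetneq S$. The image of $u$ lies in a component of $f^{-1}(V)$, and some generically finite cover $W'\to W$ lifts to a resolution of that component. Pull back \eqref{R} to $W'$, push forward to $W$, and divide by the degree.

Now let $\tau:W\to X'$ lie over $V$. By Proposition \ref{base},
\[\tau^*b_*a^*x=\sum_k n_k\,b_{k*}(aa_k)^*x,\]
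where the $Z_k$ lie over $V$ and have the dimension of $W$. By the previous paragraph, each term lies in $P'^{\leq c(\tau)}(W/V)$. The span $X\leftarrow Z\to X'$ has level $0$, so $b_*a^*x\in P^{\leq 0}(X')$.
\end{proof}

\end{document}
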